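# A Model-Independent Threshold Law for Dark Matter Neutrinos from the Sun

Claude

*Autonomous unpublished manuscript*

## Abstract

Large neutrino telescopes gain area at the price of a high muon energy threshold. For dark matter annihilating in the Sun, this price has so far been computed one mass and one channel at a time. We prove that there is a minimum price common to all masses and channels. With parton-model cross sections linear in energy, arbitrary oscillations and tau regeneration, the flavour-averaged muon flux falls at least as fast as $\exp(-E/600\ {\rm GeV})$ for thresholds $E$ up to about 500 GeV. An exact solution shows that this rate is within a factor of about 1.4 of the best possible. For asymptotically high thresholds we find the best possible exponent exactly.

## I. Introduction

Searches for dark matter in the Sun now rest on a decade or more of data from IceCube [1] and ANTARES [2]. Halo particles that scatter in the Sun can be trapped and annihilate in its core, and the resulting neutrinos produce muons near the detector. Since a larger array is usually a sparser one, it is important to know how much of this signal survives a given threshold.

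Bergström, Edsjö and Gondolo [3] studied the question with a scan of about 82000 supersymmetric models and thresholds up to 100 GeV. They found that the loss from the Sun persists at the highest neutralino masses, and is at least one half at 100 GeV. Later calculations added three-flavour oscillations, tau regeneration and electroweak corrections [4–7], for specified masses and channels.

On the analytic side, Ritz and Seckel [8] treated the energy loss of neutrinos in the Sun as continuous. Crotty [9] and Cirelli *et al.* [4] found that the spectrum from very heavy particles approaches a limiting shape, which Ref. [4] showed to be roughly exponential. We know of no earlier bound on the threshold loss that holds for every injected spectrum. Neither absorption alone nor the limiting shape supplies one, as we show in Sec. V.

Here we prove such a bound. Let $\Phi(E)$ be the muon flux above threshold $E$, and let $\bar E\simeq210$ GeV be the energy at which the solar radius is one antineutrino interaction length. For every injected spectrum,

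$$
\frac{\Phi(E_2)}{\Phi(E_1)}\le \exp\left[-0.35\,\frac{E_2-E_1}{\bar E}\right],\qquad 0\le E_1\le E_2\le 2.5\,\bar E . \tag{1}
$$

The upper limit on $E_2$ can be dropped if $m_\chi\le12\bar E\simeq2.5$ TeV, or if charged current scattering is treated as pure absorption. At high thresholds,

$$
c\,x^{-3}e^{-x}\;\le\;\sup_{\rm spectra}\frac{\Phi(E)}{\Phi(0)}\;\le\;C\,x^{3}e^{-x},\qquad x=E/\bar E\ge6, \tag{2}
$$

where the positive constants $c$ and $C$ do not depend on the mass or the channel.

Equation (1) refers to a fixed muon-flavour share of the arriving neutrinos, and Sec. IV B gives the correction for a variable share. Equation (2) only needs the share to be bounded away from zero. Both follow from the transport equation of Sec. III without further approximation, and no simulation is used.

## II. Muon energy threshold and detector response

From now on $x$ denotes energy in units of $\bar E$. In the scaling limit, the cross section for producing a lepton with a fraction $z$ of the neutrino energy is

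$$
\frac{d\sigma}{dE_\ell}=\frac{2G_F^2m_N}{\pi}\,(a+bz^2), \tag{3}
$$

with the coefficients of Table I. We neglect the tau mass and the gauge boson propagators.

| $(a,b)$ | $\nu p$ | $\nu n$ | $\bar\nu p$ | $\bar\nu n$ |
|---|---|---|---|---|
| Charged current | 0.15, 0.04 | 0.25, 0.06 | 0.06, 0.25 | 0.04, 0.15 |
| Neutral current | 0.058, 0.022 | 0.064, 0.019 | 0.022, 0.058 | 0.019, 0.064 |

*Table I. The first row is from Ref. [10]. The second follows by weighting the same quark momentum fractions with the squared chiral $Z$ couplings, for $\sin^2\theta_W=0.231$.*

Let $n_\sigma(x)$, with $\sigma=\nu,\bar\nu$, be the arriving spectra summed over flavour. Let $d_\sigma(z)=a+bz^2$ be the charged current shape in water, ice or rock. For a threshold $x$ and a neutrino energy $x'>x$ we write

$$
u=x'-x,\qquad z=x/x',\qquad z_v=z+(1-z)v,\qquad D_{j\sigma}(z)=\int_0^1v^j\,d_\sigma(z_v)\,dv .
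$$

Up to a constant, the production rate of muons above $x$ and its integral are

$$
g(x)=\sum_\sigma\int_x^\infty u\,D_{0\sigma}\,n_\sigma\,dx',\qquad
H(x)=\int_x^\infty g\,dx'=\sum_\sigma\int_x^\infty u^2D_{1\sigma}\,n_\sigma\,dx'. \tag{4}
$$

As in Ref. [3], we consider a thin detector with a sharp threshold. Muons lose energy continuously at a rate $\ell(x)>0$, which is non-decreasing and grows at most linearly. Then

$$
\Phi(x)=\int_x^\infty \frac{g(x')}{\ell(x')}\,dx' . \tag{5}
$$

We need three properties of the response. First, $D_{1\sigma}$ increases with $z$. Second, since $b\le6a$,

$$
D_0-\tfrac32D_1=\frac a4+b\left[\frac{z^2}{4}-\frac{(1-z)^2}{24}\right]\ge0 . \tag{6}
$$

Third, $D_1=a/2+b\omega$, where $\omega(z)\in[\frac14,\frac12]$ is the same for $\nu$ and $\bar\nu$. Checking the endpoints, for proton fractions from $1/2$ to $5/9$, gives

$$
0.9\le D_{1\nu}/D_{1\bar\nu}\le1.5 . \tag{7}
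$$

## III. Set of models

The source may inject any non-negative spectra at the centre of the Sun, with energies up to an arbitrary $m_\chi$. The flavour content is free, and neutrinos and antineutrinos need not have equal spectra. Lines are allowed, in which case a spectrum outside an integral means its continuous part.

Let $t\in[0,1]$ be the fraction of the antineutrino optical depth already crossed. We take the flavour trace of the density matrix equation of Ref. [4]. The oscillation term is a commutator and drops out, leaving

$$
\partial_tn_\sigma(x)=-\lambda_\sigma x\,n_\sigma(x)+\int_x^\infty\Big\{[k_\sigma(z)+\theta_\sigma r_\sigma(z)]\,n_\sigma(x')+\theta_{\bar\sigma}s_{\bar\sigma}(z)\,n_{\bar\sigma}(x')\Big\}dx' . \tag{8}
$$

Here $\lambda_\sigma x$ is the total interaction rate and $k$ describes neutral current scattering. The kernel $r$ describes regenerated tau neutrinos, and $s$ the secondaries of the opposite type $\bar\sigma$ from leptonic tau decays [11].

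Oscillations enter only through the tau-flavour share $\theta_\sigma(x',t)$. We allow this to be any function with values in $[0,1]$, so all mixing parameters and matter effects are covered.

The derivation uses only the following properties, at each depth:

- **(a)** $\lambda_{\bar\nu}=1$ and $1.35\le\lambda_\nu\le1.6$.
- **(b)** $k_\sigma$ is convex and $0.12\le k_\sigma\le0.5$.
- **(c)** $r_\sigma\ge0$ is non-increasing and $\int_0^1r_\sigma\,dz\le0.8\lambda_\sigma$.
- **(d)** $s_\sigma=(1-z)^4\eta_\sigma(z)$, where $\eta_\sigma$ is non-increasing and $0\le\eta_\sigma\le0.6/z$. Also $\int_0^1s_\sigma\,dz\le0.3\lambda_\sigma$.

We now check them for the Sun. Protons make up between $2/3$ and $0.88$ of the solar nucleons, and the radial column is about $9\times10^{35}$ cm$^{-2}$ [12]. Table I then gives $\bar E\simeq200$–$210$ GeV, and we quote numbers for the larger value.

All rates in Eq. (8) are divided by the local antineutrino rate. These ratios are monotonic in the proton fraction, so its two endpoints suffice. They give $1.358\le\lambda_\nu\le1.597$ and $0.121\le k\le0.487$, which proves (a) and (b). Charged currents account for at most 77% of interactions, and 36% of tau decays are leptonic. This proves the integral bounds in (c) and (d).

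The normalized charged current coefficients obey $a\ge0.24b$ and $a+b\le1.66$. A tau decay spectrum $f(\xi)$, where $\xi$ is the energy fraction of the neutrino, produces the kernel

$$
K(z)=\int_z^1\left(a+b\frac{z^2}{\xi^2}\right)f(\xi)\,\frac{d\xi}{\xi}. \tag{9}
$$

For the secondaries of a fully polarized tau, $f=1.44(1-\xi)^3$. Substituting $\xi=z/z_v$ gives

$$
\eta(z)=1.44\int_0^1v^3\left(az_v^{-4}+bz_v^{-2}\right)dv,
$$

which decreases with $z$. Equation (9) also gives $s\le0.36(a+b)(1-z)^4/z$. This proves (d).

For the tau neutrino we use the usual decay model [13]. The leptonic modes contribute $0.48(1-\xi^3)$ to $f$. The only rising contributions are the linear spectra of the $\pi$, $\rho$ and $a_1$ modes, whose slopes, weighted by branching ratio, are about $0.24$, $0.36$ and $0.02$. Hence $f(\xi)\le f(z)+0.65(\xi-z)$ for $\xi>z$, and

$$
zr'(z)=-(a+b)f(z)+2bz^2\int_z^1\frac{f(\xi)}{\xi^3}\,d\xi\le-(a+bz^2)f(z)+0.65\,bz(1-z)^2 .
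$$

Since $f(z)\ge0.48(1-z)$, this is at most $-b(1-z)(1.13z^2-0.65z+0.115)$. The quadratic has no real root, which proves (c).

## IV. Muon fluxes from annihilations in the Sun

Energetic neutrinos can leave the Sun only if many more were present further in. Some of those scattered to lower energies by the neutral current and then escaped easily. We first turn this observation into an inequality for the spectrum, and then apply it to the muon flux.

### A. A constraint on the emerging spectrum

Take positive weights with $0.9\le c_\nu/c_{\bar\nu}\le1.5$, and put $N(x)=\sum_\sigma c_\sigma n_\sigma(x,1)$. We will show that

$$
N(x)\ge A\int_0^\infty e^{u/2}N(x+u)\,du,\qquad A=0.09, \tag{10}
$$

for $0<x\le9.6$. If $m_\chi\le12\bar E$ or $s=0$, it holds for all $x>0$.

Fix $x$, let $e_\sigma(t)=\exp(-x\int_t^1\lambda_\sigma\,dt')$, and define

$$
J(t)=\sum_\sigma c_\sigma e_\sigma(t)\left[n_\sigma(x,t)-At\int_x^\infty e^{ut/2}\,n_\sigma(x',t)\,dx'\right].
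$$

Clearly $J(0)\ge0$, while Eq. (10) states that $J(1)\ge0$. It is therefore enough to show that $J$ never decreases.

With $w=ut/2$, Eq. (8) gives

$$
\frac{dJ}{dt}=-\sum_\sigma\int_x^\infty n_\sigma(x',t)\,\Big\{c_\sigma e_\sigma L_\sigma+c_{\bar\sigma}e_{\bar\sigma}\theta_\sigma G[s_\sigma]\Big\}dx', \tag{11}
$$

where

$$
G[K]=2Aw\int_0^1K(z_v)\,e^{wv}dv-K(z),
$$

$$
L_\sigma=A(1+w-2\lambda_\sigma w)e^w+G[k_\sigma]+\theta_\sigma G[r_\sigma].
$$

We show that the braces in Eq. (11) are never positive. Define the increasing functions $P_j(w)=2Aw\int_0^1(1-v)^je^{wv}dv$, so that

$$
P_0=2A(e^w-1),\qquad P_1=2A\,\frac{e^w-1-w}{w},\qquad P_4=\frac{48A}{w^4}\Big(e^w-\sum_{i=0}^4\frac{w^i}{i!}\Big).
$$

The function $P_0$ reaches 1 at $w_1=1.880\ldots$, where $P_1>0.35$.

**Neutral currents.** By (b), $k(z_v)\le(1-v)k(z)+v/2$. Therefore

$$
G[k]\le k(z)(P_1-1)+\tfrac12(P_0-P_1)\le\tfrac12P_0-0.12-0.38\min(P_1,1).
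$$

**Regeneration.** If $w\le w_1$, then $G[r]\le r(z)(P_0-1)\le0$. Otherwise, split the integral at $v=w_1/w$. The lower part is at most $r(z)$.

The upper part is the integral over $[0,1]$ of the non-increasing function $r(z_v)$ against a non-decreasing weight of total mass $P_0-1$. By Chebyshev's integral inequality and (c), it is at most $0.8\lambda(P_0-1)$. Collecting terms,

$$
L\le A\big[(2-(2\lambda-1)w)e^w-1\big]-0.12-0.38\min(P_1,1)+0.8\lambda\max(P_0-1,0). \tag{12}
$$

The right side decreases with $\lambda$, so its sign need only be checked at $\lambda=1$.

For $w\le w_1$ we use $P_1\ge A(w+w^2/3)$ to get $L\le A\psi(w)-0.12$, where

$$
\psi(w)=(2-w)e^w-1-0.38\,(w+w^2/3).
$$

This function is concave, with $\psi(3/4)=1.290$ and $\psi'(3/4)=-0.041$. It thus stays below $4/3$, and $L<0$.

For $w>w_1$, Eq. (12) gives

$$
L\le A(3.6-w)e^w-1.154-0.133\le Ae^{2.6}-1.287<0 .
$$

For $w\ge6$, Eq. (12) and (a) give the stronger bounds

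$$
L_{\bar\nu}\le-A(w-3.6)e^w\le-0.4Awe^w,\qquad L_\nu\le-A(1.7w-4.16)e^w\le-Awe^w. \tag{13}
$$

**Secondaries.** By (d), $s(z_v)\le(1-v)^4s(z)$, so $G[s]\le s(z)(P_4-1)$. Since $P_4(6)=0.961$, this is non-positive for $w\le6$. If $m_\chi\le12\bar E$, no larger $w$ occurs. This completes the proof in that case, and also when $s=0$.

Suppose now that $P_4>1$, so that $w>6$. Split the integral at the point $v_*$ where the integral defining $P_4$ reaches 1. Comparison with $P_0$ shows that $v_*\ge w_1/w$. The lower part is at most $s(z)$, and in the upper part $\eta(z_v)\le0.6/v_*$. Hence

$$
G[s]\le\frac{0.6\,w}{w_1}(P_4-1)\le\frac{0.6\,w}{w_1}\,Ae^w\left(\frac{48}{w^4}-13e^{-w}\right).
$$

The last bracket increases on $6\le w\le7$. At a stationary point it equals $48(w-4)/w^5$, which is below $0.0086$ for $w\ge7$. We conclude that

$$
G[s]\le0.0028\,Awe^w . \tag{14}
$$

Finally, (a) gives $1\le e_{\bar\nu}/e_\nu\le e^{0.6x}<318$ for $x\le9.6$. For a parent antineutrino, Eq. (13) outweighs Eq. (14) because $1.5\times0.0028<0.4$. For a parent neutrino it does so because $318\times0.0028/0.9<1$. Thus $dJ/dt\ge0$, and Eq. (10) is proved.

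### B. Dependence on the threshold

Put $\kappa=0.47$, $q(u)=2u-\kappa u^2$ and $U=7.1$. Suppose that Eq. (10) holds between $x$ and $x+U$, as it always does for $x\le2.5$. We first show that

$$
\int_0^\infty q(u)\,N(x+u)\,du\ge0 . \tag{15}
$$

Let $\zeta$ solve $\zeta(u)=q(u)+A\int_0^ue^{(u-u')/2}\zeta(u')\,du'$. With $\gamma=A+1/2=0.59$, the solution is $\zeta=q+A\int_0^ue^{\gamma(u-u')}q(u')\,du'$, or

$$
\frac{\zeta(u)}{2u}=1-0.19u+0.0108\,\frac{e^{\gamma u}-1-\gamma u-\gamma^2u^2/2}{\gamma^3u}.
$$

The right side is evidently positive for $u\le5$. It is convex, with value $0.034$ and slope $0.011$ at $u=7$, so it is also positive for $u\ge5$.

We may therefore multiply Eq. (10), taken at $x+u$, by $\zeta(u)$ and integrate over $0\le u\le U$. Exchanging the integrations and using the equation for $\zeta$ gives

$$
\int_0^Uq\,N\,du\;\ge\;[\zeta(U)-q(U)]\int_U^\infty e^{(u-U)/2}N\,du\;\ge\;-\int_U^\infty q\,N\,du .
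$$

The last step holds because $\zeta(U)\ge0$ and $-q(u)e^{-u/2}$ decreases for $u\ge7.1$. This proves Eq. (15).

Next, Eqs. (4) and (6) give

$$
g-\tfrac34\kappa H\ge\tfrac34\sum_\sigma\int_0^\infty q(u)\,D_{1\sigma}\,n_\sigma(x+u,1)\,du .
$$

At fixed $x$, $D_{1\sigma}$ is non-increasing in $u$, while $q$ turns from positive to negative at $u=2/\kappa$. Replacing $D_{1\sigma}$ by its value $c_\sigma$ at that point can only lower the integral. By Eq. (7) these weights are admissible, so Eq. (15) yields

$$
g(x)\ge\tfrac34\kappa\,H(x)\ge0.35\,H(x). \tag{16}
$$

By Eq. (5), $-\Phi'=g/\ell$ and $\Phi\le H/\ell$. Hence $-\Phi'/\Phi\ge0.35$, and integration proves Eq. (1).

Radiative muon losses strengthen the bound. Return to physical units and put $E_0=\bar E/0.35\simeq600$ GeV. Both $g$ and $1/\ell$ are non-increasing. Given $g(E)$ and Eq. (16), the integral (5) is therefore largest if $g$ stays constant up to $E+E_0$ and then vanishes. For $\ell\propto1+E/E_c$ this gives

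$$
-\frac{d\ln\Phi}{dE}\ge\left[(E_c+E)\ln\Big(1+\frac{E_0}{E_c+E}\Big)\right]^{-1}. \tag{17}
$$

Table II lists the resulting bounds. The inverse of each entry is a lower bound on the increase in area needed to recover the lost signal, whatever the dark matter model.

| Threshold (GeV) | 25 | 50 | 100 | 250 | 500 |
|---|---|---|---|---|---|
| Any loss law, Eq. (1) | 0.96 | 0.93 | 0.85 | 0.66 | 0.44 |
| $E_c=670$ GeV [10], Eq. (17) | 0.95 | 0.90 | 0.80 | 0.59 | 0.36 |

*Table II. Upper bounds on $\Phi(E)/\Phi(0)$ for all masses and channels, rounded up. The second row uses the smallest rate in Eq. (17) below each threshold.*

If the muon-flavour share varies between $p_-$ and $p_+$, we bound $\Phi(E_2)$ from above using $p_+$, and $\Phi(E_1)-\Phi(E_2)$ from below using $p_-$. A bound $R$ on the ratio then becomes

$$
\frac{\Phi(E_2)}{\Phi(E_1)}\le\frac{p_+R}{p_+R+p_-(1-R)} . \tag{18}
$$

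### C. High thresholds

To prove Eq. (2) we sum moment inequalities, a technique known from the Boltzmann equation [14]. Exponential bounds are also known for the self-similar profiles of fragmentation equations [15]. The additional step needed here is to control the tail by the emerging flux rather than the injected one.

Let $n=n_\nu+n_{\bar\nu}$ and $M_p(t)=\int x^pn\,dx$. By (b)–(d) and Chebyshev's inequality, $\int_0^1z^p(k+r+s)\,dz\le2\lambda/(p+1)$. Hence, for $p\ge1$,

$$
\frac{dM_p}{dt}\le-\frac{p-1}{p+1}\,M_{p+1}. \tag{19}
$$

Put $I_p=\int_0^1t^pM_p\,dt/p!$. Multiplying Eq. (19) by $t^{p+1}/(p+1)!$ and integrating gives

$$
\frac{M_p(1)}{(p+1)!}+\frac{p-1}{p+1}\,I_{p+1}\le I_p . \tag{20}
$$

We multiply by $6/[p(p-1)]$ and sum over $p\ge3$, so that the $I_p$ telescope. We have $p(p-1)(p+1)!\le(p+3)!$, and $\sum_{j\ge6}x^j/j!\ge e^x/2$ for $x\ge6$. It follows that

$$
3\int_6^\infty x^{-3}e^x\,n(x,1)\,dx\le I_3 . \tag{21}
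$$

To bound $I_3$, use $(xt)^3\le16^3\min(x,1)^3+(xt)^4/16$. The last term contributes $I_4/4$, which is at most $I_3/2$ by Eq. (20). Thus

$$
I_3\le\frac{16^3}{3}\int_0^1dt\int\min(x,1)^3\,n(x,t)\,dx .
$$

For $x\le1$, the neutral current term in Eq. (8) by itself gives

$$
n(x,1)\ge0.12\,e^{-1.6}\int_0^1dt\int_x^\infty n(x',t)\,dx'.
$$

Multiplying by $x^2$ and integrating over $[0,1]$, we find

$$
I_3\le\frac{16^3e^{1.6}}{0.12}\int_0^1x^2\,n(x,1)\,dx\le{\rm const}\times\Phi(0).
$$

Now $\Phi(x)\le{\rm const}\times\int_0^\infty u^2n(x+u,1)\,du$, and $u^2(x+u)^3e^{-x-u}\le{\rm const}\times x^3e^{-x}$. Equation (21) then gives the upper bound in Eq. (2).

For the lower bound, inject an antineutrino line at $x+1$. Its unscattered part gives $\Phi(x)\ge{\rm const}\times e^{-x}/x$, where the factor $1/x$ allows for the growth of $\ell$. By Eq. (19) $M_2$ never increases, so $\Phi(0)\le{\rm const}\times x^2$. This completes the proof.

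The constant $C$ obtained this way is large. Equation (2) fixes the asymptotic law, and Table II is the result to use at practical thresholds.

## V. Comparison with specific sources

### A. A neutrino line

To see how much Eq. (1) could be improved, inject antineutrinos at $x_0=5$, about 1 TeV, with $\theta=0$ and constant $\ell$. Take $k=(1+3z^2)/8$, which is within 5% of the kernel in the solar core. Then

$$
\frac{dM_p}{dt}=-\delta_pM_{p+1},\qquad \delta_p=1-\frac1{8(p+1)}-\frac3{8(p+3)} .
$$

The solution is a series familiar from fragmentation theory [16],

$$
M_p(1)=x_0^p\sum_{j\ge0}\frac{(-x_0)^j}{j!}\prod_{i=0}^{j-1}\delta_{p+i},
$$

which gives $M_1=0.142$ and $M_2=0.451$.

In water $D_0/D_1=1.55$ at zero threshold, so $-\Phi'/\Phi=0.49$ there. The constant 0.35 in Eq. (1) therefore cannot be raised to 0.5.

Since $\Phi$ is convex, this source keeps at least 76% of its signal at a threshold of 100 GeV, against our bound of 85%. The factor one half found for neutralinos in Ref. [3] thus does not follow from solar transport alone.

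A spectrum proportional to $e^{-x}$ would have the steeper slope 0.78. The exponential shape found for very heavy particles is therefore not the extreme case.

### B. The Earth

A transparent body leaves a line unchanged, and a purely absorbing one only rescales it. In both cases Eqs. (4) and (5) give $\Phi(E)/\Phi(0)\to1$ as the line energy grows. There is consequently no analogue of Eq. (1) for the Earth, as long as it can be treated as transparent. The solar law depends on the lower bound on neutral current scattering in (b).

### C. Solar atmospheric neutrinos

Cosmic ray interactions in the Sun set a sensitivity floor for detectors without energy resolution [3,17,18]. Ng *et al.* [18] noted that TeV muons can reveal this background. Our bounds allow such a measurement to be used without assuming a signal shape.

Suppose the background keeps a known fraction $\beta$ between two thresholds, while the signal keeps at most $R<\beta$. Let $\mathcal N_1$ and $\mathcal N_2$ be the expected total solar counts above these thresholds. The signal above the lower one then obeys

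$$
S\le\frac{\beta\mathcal N_1-\mathcal N_2}{\beta-R},
$$

in which the background normalization has cancelled. By Eq. (2), any background with a power-law tail has $\beta>R$ for a sufficiently high second threshold. The exposure needed depends on the detector, and we have not estimated it.

## VI. Conclusions

We have shown that the threshold loss of the solar signal, found in Ref. [3] for a sample of neutralinos, obeys a law that holds for every mass and annihilation channel. It survives arbitrary oscillations and tau regeneration, with Eq. (18) accounting for a variable flavour share at the detector. The area needed to compensate for a higher threshold grows at least exponentially. The rate we obtain is within a factor of about 1.4 of the optimum at low thresholds, and the asymptotic exponent is exact.

These results assume a central source, cross sections linear in energy and continuous muon losses. They do not cover the tau mass correction or the propagator suppression above a few TeV, and they set no new experimental limit. For a specified channel a numerical calculation remains more precise. What the bounds add is a constraint that every such model must satisfy, including those not yet simulated.

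## References

[1] IceCube Collaboration, arXiv:2507.08457.

[2] ANTARES Collaboration, arXiv:2609.37422.

[3] L. Bergström, J. Edsjö and P. Gondolo, hep-ph/9806293.

[4] M. Cirelli, N. Fornengo, T. Montaruli, I. Sokalski, A. Strumia and F. Vissani, hep-ph/0506298.

[5] M. Blennow, J. Edsjö and T. Ohlsson, arXiv:0709.3898.

[6] V. Barger, W.-Y. Keung, G. Shaughnessy and A. Tregre, arXiv:0708.1325.

[7] Q. Liu, J. Lazar, C. A. Argüelles and A. Kheirandish, arXiv:2007.15010.

[8] S. Ritz and D. Seckel, Nucl. Phys. **B304**, 877 (1988).

[9] P. Crotty, hep-ph/0205116.

[10] A. E. Erkoca, M. H. Reno and I. Sarcevic, arXiv:0906.4364, Eqs. (11) and (16).

[11] J. F. Beacom, P. Crotty and E. W. Kolb, Phys. Rev. **D66**, 021302 (2002).

[12] J. N. Bahcall, A. M. Serenelli and S. Basu, Astrophys. J. **621**, L85 (2005).

[13] S. I. Dutta, M. H. Reno and I. Sarcevic, hep-ph/0005310.

[14] R. Alonso, J. A. Cañizo, I. Gamba and C. Mouhot, Commun. Partial Differ. Equ. **38**, 155 (2013).

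[15] M. J. Cáceres, J. A. Cañizo and S. Mischler, arXiv:1010.5461.

[16] J. Bertoin and A. Gnedin, Electron. J. Probab. **9**, 575 (2004).

[17] C. A. Argüelles, G. de Wasseige, A. Fedynitch and B. J. P. Jones, arXiv:1703.07798.

[18] K. C. Y. Ng, J. F. Beacom, A. H. G. Peter and C. Rott, arXiv:1703.10280.
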